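\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title{A short proof of non-compactness for the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a closed Riemannian manifold $(M,g)$ of dimension $n \geq 3$, and write $R_g$ for its scalar curvature. For a positive function $u$, the scalar curvature of $u^{\frac{4}{n-2}} \, g$ equals a constant $c$ exactly when
\begin{equation}
\label{pde}
\frac{4(n-1)}{n-2} \, \Delta_g u - R_g \, u + c \, u^{\frac{n+2}{n-2}} = 0.
\end{equation}
This is the Euler-Lagrange equation of the Yamabe energy
\[E_g(u) = \frac{\int_M \big ( \frac{4(n-1)}{n-2} \, |du|_g^2 + R_g \, u^2 \big ) \, dvol_g}{\big ( \int_M |u|^{\frac{2n}{n-2}} \, dvol_g \big )^{\frac{n-2}{n}}}.\]
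We write $Y(S^n)$ for the infimum of this energy on the round sphere.

R.~Schoen conjectured that, for fixed $c>0$, the positive solutions of (\ref{pde}) form a compact set in every conformal class other than that of the round sphere, and he proved this for locally conformally flat metrics \cite{Schoen}. After work in low dimensions by Y.Y.~Li and M.~Zhu \cite{Li-Zhu}, O.~Druet \cite{Druet}, F.~Marques \cite{Marques1}, and Y.Y.~Li and L.~Zhang \cite{Li-Zhang}, the conjecture was derived from the positive mass theorem for all $n \leq 24$ by M.~Khuri, F.~Marques and R.~Schoen \cite{KMS}.

In higher dimensions the conjecture is false. Counterexamples of finite regularity go back to \cite{Ambrosetti-Malchiodi} and \cite{Berti-Malchiodi}. Smooth ones were found by S.~Brendle \cite{Brendle} for $n \geq 52$, and by S.~Brendle and F.~Marques \cite{Brendle-Marques} for $25 \leq n \leq 51$. Their construction has since been refined (see \cite{Marques2}, \cite{Gong-Li}, \cite{Gong-Li-Matos}) and carried over to other curvature equations (see, e.g., \cite{Gong-Kim-Wei}, \cite{Chen-Gao-Wu}). All the versions known to us rest on a Lyapunov-Schmidt reduction.

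The purpose of this paper is to give a short proof of the theorem of Brendle and Marques. The same argument covers the range treated by Brendle.

\begin{theorem}
Let $n \geq 25$ and $c = 4n(n-1)$. There are a $C^\infty$ metric $g$ on $S^n$ and positive functions $v_\nu \in C^\infty(S^n)$, $\nu \in \mathbb{N}$, such that:
\begin{itemize}
\item[(i)] the metric $g$ is not conformally flat;
\item[(ii)] each $v_\nu$ solves (\ref{pde});
\item[(iii)] $E_g(v_\nu) < Y(S^n)$ for each $\nu$, and $\lim_{\nu \to \infty} E_g(v_\nu) = Y(S^n)$;
\item[(iv)] $\lim_{\nu \to \infty} \sup_{S^n} v_\nu = \infty$.
\end{itemize}
\end{theorem}

Three observations shorten the proof. First, we deform the Euclidean metric by twisting one plane of rotation against another. On functions invariant under both rotations, the Yamabe energy is then \emph{exactly} the Euclidean Sobolev quotient with an explicit potential. Hence the curvature need not be expanded, and the bubbles need not be corrected. Second, we obtain the solutions by minimizing over a convex set. The stability of the Sobolev inequality keeps the minimizer away from the artificial constraint, so there is no finite-dimensional reduction. Third, for these metrics a bubble whose scale is critical is automatically stable under the translations allowed by the symmetry. The three sign conditions that are checked in each dimension in \cite{Brendle-Marques} are thereby reduced to one, and a single integer computation settles it for all $n \geq 25$.

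Several ingredients are borrowed. To first order, our deformation is that of \cite{Brendle-Marques} for a particular algebraic Weyl tensor. The cubic polynomial in Section 4 is theirs (with $\tau=-7$, multiplied by $20$), and it represents a negative direction of the quadratic form of \cite{KMS}. The superposition of polynomial models in shrinking balls is taken from \cite{Brendle} and \cite{Brendle-Marques}. The curvature formula in Section 3 is the classical Kaluza-Klein formula, which also underlies positive mass theorems for axisymmetric metrics (see \cite{Gibbons-Holzegel}). Symmetry is used to confine the center of a bubble in \cite{Chen-Gao-Wu}, among other places. The semicontinuity argument in Section 2 comes from \cite{Brezis-Nirenberg}, and a related way of locating almost minimizers appears in \cite{Frank-Konig-Kovarik}. None of the results of these papers is assumed. Besides textbook material, we use the Sobolev inequality in the form due to G.~Bianchi and H.~Egnell, the Brezis-Lieb lemma, Trudinger's regularity theorem, and Kuiper's theorem. Each is stated where it is needed.

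In Section 2, we construct local minimizers of the Sobolev quotient with a small potential. In Section 3, we introduce the twisted metrics and compute their Yamabe energy. In Section 4, we show that the integral of a model potential against the square of a bubble has a strict local maximum. In Section 5, we assemble the metric and prove the theorem.

\section{Local minimizers near a bubble}

Put $p = \frac{2n}{n-2}$, and denote by $\|\cdot\|_q$ the norm of $L^q(\mathbb{R}^n)$. Let $\mathcal{E}$ be the completion of $C_c^\infty(\mathbb{R}^n)$ in the norm $\|du\|_2$. The sharp Sobolev inequality \cite{Aubin}, \cite{Talenti} states that
\[D(u) := \|du\|_2^2 - S \, \|u\|_p^2 \geq 0, \qquad S = \frac{n-2}{4(n-1)} \, Y(S^n),\]
for all $u \in \mathcal{E}$. Equality holds precisely on the set $\mathcal{M}$ of real multiples of the bubbles
\[u_{(\xi,\varepsilon)}(x) = c_n \, \Big ( \frac{\varepsilon}{\varepsilon^2 + |x-\xi|^2} \Big )^{\frac{n-2}{2}}, \qquad (\xi,\varepsilon) \in \mathbb{R}^n \times (0,\infty).\]
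We choose $c_n>0$ so that $\|u_{(\xi,\varepsilon)}\|_p = 1$.

The theorem of Bianchi and Egnell \cite{Bianchi-Egnell} asserts that $D(u) \geq C^{-1} \, \mathrm{dist}_{\mathcal{E}}(u,\mathcal{M})^2$ for all $u \in \mathcal{E}$, where $C$ depends only on $n$. Combining this with the Sobolev inequality, we obtain a constant $\beta>0$ such that every $u \in \mathcal{E}$ can be written as
\begin{equation}
\label{stability}
u = a \, u_{(\xi,\varepsilon)} + w, \qquad a \in \mathbb{R}, \qquad \beta \, \|w\|_p^2 \leq D(u).
\end{equation}

\begin{proposition}
\label{semicontinuity}
The functional $D$ is sequentially weakly lower semicontinuous on $\mathcal{E}$.
\end{proposition}

\textbf{Proof.}
Suppose that $u_j = u + w_j$ with $w_j \rightharpoonup 0$. We may assume that $w_j \to 0$ almost everywhere. For a bounded sequence in $L^p$ with this property, the Brezis-Lieb lemma \cite{Brezis-Lieb} gives $\|u_j\|_p^p = \|u\|_p^p + \|w_j\|_p^p + o(1)$. As $p>2$, it follows that $\|u_j\|_p^2 \leq \|u\|_p^2 + \|w_j\|_p^2 + o(1)$. Since $\|du_j\|_2^2 = \|du\|_2^2 + \|dw_j\|_2^2 + o(1)$, we obtain $D(u_j) \geq D(u) + D(w_j) + o(1) \geq D(u) + o(1)$. \qed \medskip

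Let $T$ be the two-torus which rotates the $(x_1,x_2)$-plane and the $(x_3,x_4)$-plane independently. Its fixed point set is $Z = \{x_1=x_2=x_3=x_4=0\}$. The word ``invariant'' will always refer to $T$, and $\mathcal{E}_T$ denotes the space of invariant functions in $\mathcal{E}$. The bubble $u_{(\xi,\varepsilon)}$ is invariant if and only if $\xi \in Z$. For $V \in C_c^\infty(\mathbb{R}^n)$, we put
\[Q_V(u) = \frac{\int_{\mathbb{R}^n} (|du|^2 - V u^2)}{\|u\|_p^2}.\]

\begin{proposition}
\label{minimizers}
Let $F$ be a positive continuous function on $\mathbb{R}^n \times (0,\infty)$ whose restriction to $Z \times (0,\infty)$ has a strict local maximum at $(0,\varepsilon_0)$. Then there are constants $\alpha,b>0$ for which the following holds. Let $V_N \in C_c^\infty(\mathbb{R}^n)$ be non-negative invariant functions with $\|V_N\|_{n/2} \leq \alpha$. Suppose that, for some positive numbers $t_N \to 0$,
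\begin{equation}
\label{limit}
t_N^{-1} \int_{\mathbb{R}^n} V_N \, u_{(\xi,\varepsilon)}^2 \to F(\xi,\varepsilon)
\end{equation}
locally uniformly on $\mathbb{R}^n \times (0,\infty)$. Then, for large $N$, the restriction of $Q_{V_N}$ to $\mathcal{E}_T \setminus \{0\}$ has a local minimizer $u_N \geq 0$ with $\|u_N\|_p = 1$ and $\|u_N\|_\infty \geq b$. Moreover, $Q_{V_N}(u_N) < S$ and $Q_{V_N}(u_N) \to S$.
\end{proposition}

\textbf{Proof.}
Put $U = u_{(0,\varepsilon_0)}$ and $\ell(u) = \int U^{p-1} u$. By H\"older's inequality, $|\ell(u)| \leq \|u\|_p$, and $\ell(u_{(\xi,\varepsilon)}) = 1$ only at $(0,\varepsilon_0)$. The bubbles converge weakly to zero when $(\xi,\varepsilon)$ leaves every compact subset of $\mathbb{R}^n \times (0,\infty)$. Therefore the sets
\[K_\kappa = \{(\xi,\varepsilon): \ell(u_{(\xi,\varepsilon)}) \geq \kappa\}, \qquad 0<\kappa<1,\]
are compact, and they shrink to $(0,\varepsilon_0)$ as $\kappa \to 1$. Hence we can fix $\kappa \in (\frac{1}{2},1)$, and then $\eta \in (0,1)$, so that
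\begin{equation}
\label{gap}
(1+\eta) \, F(\xi,\varepsilon) < F(0,\varepsilon_0) \quad \text{whenever $\xi \in Z$ and $\ell(u_{(\xi,\varepsilon)}) = \kappa$.}
\end{equation}
We take $\alpha = \beta\eta/16$. Note that $\int V_N u^2 \leq \alpha \, \|u\|_p^2$ for all $u \in \mathcal{E}$.

We minimize $J_N(u) = D(u) - \int V_N u^2$ over the closed convex set
\[\mathcal{C} = \{u \in \mathcal{E}_T: \|u\|_p \leq 1, \ \ell(u) \geq \kappa\}.\]
On this set, $J_N(u) \geq \|du\|_2^2 - S - \alpha$. By Proposition \ref{semicontinuity} and Rellich's theorem, the minimum is attained at some $u_N$. Replacing $u_N$ by $|u_N|$, we may assume that $u_N \geq 0$. Since $U \in \mathcal{C}$, we have $J_N(u_N) \leq -\int V_N U^2 < 0$ for large $N$. Thus $\|u_N\|_p = 1$, for otherwise $u_N/\|u_N\|_p$ would be a better competitor. The inequality $\ell(u_N) \geq \frac{1}{2}$ gives $\|u_N\|_\infty \geq b := (2\int U^{p-1})^{-1}$.

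Use (\ref{stability}) to write $u_N = a_N U_N + w_N$, where $U_N = u_{(\xi_N,\varepsilon_N)}$. Then
\[\beta \, \|w_N\|_p^2 \leq D(u_N) \leq \int V_N u_N^2 \leq \alpha,\]
so $\|w_N\|_p \leq \frac{1}{4}$. This gives $|a_N| \leq \frac{5}{4}$ and $a_N \, \ell(U_N) \geq \frac{1}{4}$. Consequently $a_N>0$, and $(\xi_N,\varepsilon_N)$ stays in the compact set $K_{1/5}$. We next use the inequality
\[u_N^2 \leq (1+\eta) \, a_N^2 U_N^2 + (1+\eta^{-1}) \, w_N^2.\]
Since $(1+\eta^{-1}) \, \alpha \leq \beta/2$, it yields
\begin{equation}
\label{key}
-\int V_N U^2 \geq J_N(u_N) \geq \frac{\beta}{2} \, \|w_N\|_p^2 - (1+\eta) \, a_N^2 \int V_N U_N^2.
\end{equation}
By (\ref{limit}), both integrals are $O(t_N)$. It follows that $J_N(u_N) \to 0$, $\|w_N\|_p \to 0$, and $a_N \to 1$.

We claim that $\ell(u_N) > \kappa$ for large $N$. If not, there is a subsequence along which $\ell(u_N) = \kappa$ and $(\xi_N,\varepsilon_N)$ converges to a point $(\xi,\varepsilon)$. Then $u_N \to u_{(\xi,\varepsilon)}$ in $L^p$. Hence $\ell(u_{(\xi,\varepsilon)}) = \kappa$, and $\xi \in Z$ because each $u_N$ is invariant. Dividing (\ref{key}) by $t_N$ and passing to the limit, we find $F(0,\varepsilon_0) \leq (1+\eta) \, F(\xi,\varepsilon)$. This contradicts (\ref{gap}).

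By the claim, $u/\|u\|_p \in \mathcal{C}$ for all $u \in \mathcal{E}_T$ close to $u_N$. Since $Q_{V_N}(u) = S + J_N(u/\|u\|_p)$, the proposition follows. \qed

\section{The energy of a twisted metric}

Let $(\rho,\theta)$ and $(\sigma,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane and the $(x_3,x_4)$-plane, respectively. To a smooth invariant function $\phi$ on $\mathbb{R}^n$ we associate the one-form
\[A = \phi \, (x_3 \, dx_4 - x_4 \, dx_3) = \phi \, \sigma^2 \, d\vartheta\]
and the metric
\begin{align*}
g_\phi &= (dx_1 - x_2 A)^2 + (dx_2 + x_1 A)^2 + dx_3^2 + \hdots + dx_n^2 \\
&= d\rho^2 + \rho^2 \, (d\theta + A)^2 + dx_3^2 + \hdots + dx_n^2.
\end{align*}
The first expression shows that $g_\phi$ is smooth and positive definite on all of $\mathbb{R}^n$. It is invariant, and it is Euclidean outside the support of $\phi$.

\begin{proposition}
\label{curvature}
The metric $g_\phi$ has the Euclidean volume form, and $|du|_{g_\phi} = |du|$ for every invariant function $u$. Moreover, $\frac{n-2}{4(n-1)} \, R_{g_\phi} = -V_\phi$, where
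\begin{equation}
\label{potential}
V_\phi = \frac{n-2}{8(n-1)} \, \rho^2 \, |2\phi \, d\sigma + \sigma \, d\phi|^2 \geq 0.
\end{equation}
\end{proposition}

\textbf{Proof.}
By continuity, we may work where $\rho\sigma > 0$. The one-forms $d\rho$, $\rho \, (d\theta+A)$, $dx_3,\hdots,dx_n$ are orthonormal for $g_\phi$, and their wedge product does not depend on $A$. If $u$ is invariant, then $du$ is a combination of $d\rho,dx_3,\hdots,dx_n$. This proves the first two statements. They imply that $\Delta_{g_\phi} u = \Delta u$ for invariant $u$.

The map $x \mapsto (\rho,x_3,\hdots,x_n)$ is a Riemannian submersion onto a flat half-space. Its fibers are tangent to the Killing field $X = \partial_\theta$, which has length $\rho$. The horizontal lifts $e_i = \partial_i - A_i \, X$ of the coordinate fields are orthonormal and satisfy $[e_i,e_j] = -(dA)_{ij} \, X$. By O'Neill's formula \cite{ONeill}, the plane spanned by $e_i$ and $e_j$ has sectional curvature $K_{ij} = -\frac{3}{4} \, \rho^2 \, (dA)_{ij}^2$. We write $|dA|^2 = \sum_{i<j} (dA)_{ij}^2$. Since $X^\flat = \rho^2 \, (d\theta+A)$, we have
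\[|\nabla X|^2 = \frac{1}{2} \, \big | 2 \, d\rho \wedge \rho \, (d\theta+A) + \rho^2 \, dA \big |_{g_\phi}^2 = 2 + \frac{1}{2} \, \rho^4 \, |dA|^2.\]
Bochner's formula for Killing fields now gives
\[\mathrm{Ric}(X,X) = |\nabla X|^2 - \frac{1}{2} \, \Delta (\rho^2) = \frac{1}{2} \, \rho^4 \, |dA|^2.\]
Therefore,
\[R_{g_\phi} = 2\rho^{-2} \, \mathrm{Ric}(X,X) + 2 \sum_{i<j} K_{ij} = -\frac{1}{2} \, \rho^2 \, |dA|^2.\]
Finally, $dA = (2\phi \, d\sigma + \sigma \, d\phi) \wedge \sigma \, d\vartheta$, and the second factor is a unit covector orthogonal to the first. \qed \medskip

We identify $\mathbb{R}^n$ with the complement of a point in $S^n$ by stereographic projection, and we put $\psi(x) = \big ( \frac{2}{1+|x|^2} \big )^{\frac{n-2}{2}}$. If $\phi$ has compact support, then $g = \psi^{\frac{4}{n-2}} \, g_\phi$ is the round metric near the missing point. It is therefore a smooth metric on $S^n$, on which $T$ acts by isometries.

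\begin{corollary}
\label{transfer}
Assume that $\phi$ has compact support. Let $u \geq 0$ be a local minimizer of $Q_{V_\phi}$ on $\mathcal{E}_T \setminus \{0\}$ with $\|u\|_p = 1$. Then $v = u/\psi$ is a smooth positive solution of (\ref{pde}) on $(S^n,g)$ with
\[c = E_g(v) = \frac{4(n-1)}{n-2} \, Q_{V_\phi}(u).\]
\end{corollary}

\textbf{Proof.}
Division by $\psi$ is an equivariant isomorphism from $\mathcal{E}$ onto $W^{1,2}(S^n)$. By conformal invariance and Proposition \ref{curvature}, we have $E_g(w/\psi) = \frac{4(n-1)}{n-2} \, Q_{V_\phi}(w)$ for every non-zero $w \in \mathcal{E}_T$. Hence the differential of $E_g$ at $v$ vanishes on invariant functions. This differential is itself invariant, so it takes the same value on a test function as on the average of that function over $T$. It therefore vanishes identically. As $\int_{S^n} v^p \, dvol_g = 1$, the function $v$ is a weak solution of (\ref{pde}) with $c = E_g(v)$. By Trudinger's theorem (\cite{Trudinger}, Theorem 3), a non-negative weak solution of (\ref{pde}) of class $W^{1,2}$ is smooth. The strong maximum principle shows that $v>0$. \qed

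\section{Finding a local maximum of an auxiliary function}

From now on, $n \geq 25$. We put $r = |x|$ and
\begin{align*}
f(s) &= s^3 - 20s^2 + 100s - 140, \\
\tilde{f}(s) &= f(s) + s f'(s) = 4s^3 - 60s^2 + 200s - 140.
\end{align*}
Let $P$ be the potential (\ref{potential}) of the function $f(r^2)$. Since $\langle d\sigma,dr \rangle = \sigma/r$, we have
\[P = \frac{n-2}{2(n-1)} \, \rho^2 \, \Big ( f^2 + \frac{\sigma^2}{r^2} \, (\tilde{f}^2 - f^2) \Big ),\]
where $f$ and $\tilde{f}$ are evaluated at $r^2$. This is a non-negative polynomial of degree $14$. As $n>18$, the formula
\[F(\xi,\varepsilon) = \int_{\mathbb{R}^n} P \, u_{(\xi,\varepsilon)}^2\]
defines a smooth positive function on $\mathbb{R}^n \times (0,\infty)$.

We need two spherical means. For distinct indices $i,j,k$, the means of $x_i^2$, $x_i^2 x_j^2$, and $x_i^2 x_j^2 x_k^2$ over $\partial B_r(0)$ are $\frac{r^2}{n}$, $\frac{r^4}{n(n+2)}$, and $\frac{r^6}{n(n+2)(n+4)}$. Hence, with a constant $C_n>0$,
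\begin{align}
\label{mean.1}
\int_{\partial B_r(0)} P &= C_n \, r^{n+1} \, (n f^2 + 2\tilde{f}^2), \\
\label{mean.2}
\int_{\partial B_r(0)} P \, \frac{x_n^2}{r^2} &= C_n \, r^{n+1} \, \frac{(n+2) f^2 + 2\tilde{f}^2}{n+4} \leq \frac{1}{n} \int_{\partial B_r(0)} P.
\end{align}

\begin{proposition}
\label{translation}
At every point $(0,\varepsilon)$, we have
\[\varepsilon^2 \, \frac{\partial^2 F}{\partial \xi_n^2} \leq \varepsilon \, \frac{\partial F}{\partial \varepsilon} - \frac{n-2}{n} \, F.\]
\end{proposition}

\textbf{Proof.}
Differentiation under the integral sign gives
\begin{align*}
\varepsilon \, \frac{\partial F}{\partial \varepsilon} &= (n-2) \int_{\mathbb{R}^n} \Big ( 1 - \frac{2\varepsilon^2}{\varepsilon^2+r^2} \Big ) \, P \, u_{(0,\varepsilon)}^2, \\
\varepsilon^2 \, \frac{\partial^2 F}{\partial \xi_n^2} &= (n-2) \int_{\mathbb{R}^n} \Big ( \frac{4(n-1) \, \varepsilon^2 x_n^2}{(\varepsilon^2+r^2)^2} - \frac{2\varepsilon^2}{\varepsilon^2+r^2} \Big ) \, P \, u_{(0,\varepsilon)}^2.
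\end{align*}
We subtract the first identity from the second, and use $4\varepsilon^2 r^2 \leq (\varepsilon^2+r^2)^2$ and $P \geq 0$. The difference is at most
\[(n-2) \int_{\mathbb{R}^n} \Big ( (n-1) \, \frac{x_n^2}{r^2} - 1 \Big ) \, P \, u_{(0,\varepsilon)}^2.\]
By (\ref{mean.2}), this is at most $-\frac{n-2}{n} \, F$. \qed

\begin{proposition}
\label{scale}
The function $\varepsilon \mapsto F(0,\varepsilon)$ has a strict local maximum at some $\varepsilon_0>0$.
\end{proposition}

\textbf{Proof.}
Write $f^2 = \sum_{k=0}^6 a_k s^k$ and $\tilde{f}^2 = \sum_{k=0}^6 b_k s^k$. The substitution $r^2 = \varepsilon^2 s$ and Euler's beta integral give
\[\int_0^\infty \frac{\varepsilon^{n-2} \, r^{n+1+2k}}{(\varepsilon^2+r^2)^{n-2}} \, dr = \frac{\gamma_k(n) \, \varepsilon^{2k+4}}{2 \, \Gamma(n-2)},\]
where $\gamma_k(n) = \Gamma(\frac{n}{2}+1+k) \, \Gamma(\frac{n}{2}-3-k)$. By (\ref{mean.1}), $F(0,\varepsilon)$ is a positive constant times $I(\varepsilon^2)$, where
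\[I(s) = \sum_{k=0}^6 (n a_k + 2 b_k) \, \gamma_k(n) \, s^{k+2}.\]
The polynomial $I$ vanishes at $0$ and is positive on $(0,\infty)$. If $I'$ is negative at some positive point, then $I$ has a local maximum in $(0,\infty)$, and this maximum is strict because $I$ is a non-constant polynomial. It therefore suffices to find such a point.

Consider the number
\[\Lambda = \sum_{k=0}^6 (k+2) \, (n a_k + 2 b_k) \, \gamma_k(25).\]
If $n=25$, then $\Lambda = I'(1)$. If $m = \frac{n-25}{2}$ is positive, two more beta integrals give
\[\frac{\gamma_k(25)}{\gamma_k(n)} = \frac{1}{\Gamma(m)^2} \int_0^1 \!\! \int_0^1 y^{\frac{25}{2}+k} \, z^{\frac{17}{2}-k} \, (1-y)^{m-1} (1-z)^{m-1} \, dy \, dz\]
for $0 \leq k \leq 6$, and hence
\[\Lambda = \frac{1}{\Gamma(m)^2} \int_0^1 \!\! \int_0^1 I' \Big ( \frac{y}{z} \Big ) \, y^{\frac{23}{2}} \, z^{\frac{19}{2}} \, (1-y)^{m-1} (1-z)^{m-1} \, dy \, dz.\]
In either case, it is enough to show that $\Lambda<0$.

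The numbers $\omega_k = 8091 \, (k+2) \, \gamma_k(25)/\gamma_3(25)$ are determined by the recursion $\gamma_{k+1}(25) = \frac{27+2k}{17-2k} \, \gamma_k(25)$. The factor $8091 = 9 \cdot 29 \cdot 31$ clears the denominators, and we find:
\[\begin{array}{c|r|r|r|r|r}
k & \omega_k & a_k & b_k & a_k \, \omega_k & b_k \, \omega_k \\ \hline
0 & 2210 & 19600 & 19600 & 43316000 & 43316000 \\
1 & 5265 & -28000 & -56000 & -147420000 & -294840000 \\
2 & 13572 & 15600 & 56800 & 211723200 & 770889600 \\
3 & 40455 & -4280 & -25120 & -173147400 & -1016229600 \\
4 & 145638 & 600 & 5200 & 87382800 & 757317600 \\
5 & 660765 & -40 & -480 & -26430600 & -317167200 \\
6 & 3991560 & 1 & 16 & 3991560 & 63864960 \\ \hline
\text{sum} & & & & -584440 & 7151360
\end{array}\]
Thus $\Lambda$ is a positive multiple of $14302720 - 584440 \, n$. For $n \geq 25$, this number is at most $-308280$. \qed

\begin{corollary}
\label{maximum}
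The restriction of $F$ to $Z \times (0,\infty)$ has a strict local maximum at $(0,\varepsilon_0)$.
\end{corollary}

\textbf{Proof.}
The polynomial $P$ is unchanged by orthogonal transformations of $(x_5,\hdots,x_n)$. So, for $\xi \in Z$, the value $F(\xi,\varepsilon)$ depends only on $|\xi|$ and $\varepsilon$. Since $\frac{\partial F}{\partial \varepsilon}(0,\varepsilon_0) = 0$, Proposition \ref{translation} shows that $\frac{\partial^2 F}{\partial \xi_n^2} < 0$ near $(0,\varepsilon_0)$. Thus, for $\varepsilon$ near $\varepsilon_0$, the even function $t \mapsto F((0,\hdots,0,t),\varepsilon)$ is strictly concave on a fixed interval around $0$. Consequently,
\[F(\xi,\varepsilon) \leq F(0,\varepsilon) \leq F(0,\varepsilon_0)\]
for all $(\xi,\varepsilon) \in Z \times (0,\infty)$ near $(0,\varepsilon_0)$. The first inequality is strict if $\xi \neq 0$, and the second is strict if $\varepsilon \neq \varepsilon_0$. \qed

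\section{Proof of the main theorem}

By Corollary \ref{maximum}, Proposition \ref{minimizers} applies to the function $F$ of Section 4. Let $\alpha$ and $b$ be the resulting constants. We put
\[y_N = \Big ( 0,\hdots,0,\frac{1}{N} \Big ) \in Z, \qquad r_N = \frac{1}{8N^2}, \qquad \lambda_N = 2^{-N}.\]
For $N \geq 2$, the balls $B_{2r_N}(y_N)$ are disjoint and lie in the unit ball. Let $\chi$ be a smooth function on $\mathbb{R}$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set
\[\phi(x) = \sum_{N=N_0}^\infty \chi \Big ( \frac{|x-y_N|}{r_N} \Big ) \, \lambda_N^7 \, f \Big ( \frac{|x-y_N|^2}{\lambda_N^2} \Big ).\]
Since $f$ is cubic, the polynomial $\lambda_N^7 \, f(\lambda_N^{-2} |x|^2)$ has coefficients of size $O(\lambda_N)$. The $N$-th term therefore has $C^k$-norm at most $C(k) \, 2^{-N} N^{2k}$. Hence $\phi$ is a smooth invariant function supported in the unit ball, and its $C^1$-norm tends to $0$ as $N_0 \to \infty$. In view of (\ref{potential}), we can fix $N_0 \geq 2$ so that $V_\phi \leq 1$ and $\|V_\phi\|_{n/2} \leq \alpha$. Let $g = \psi^{\frac{4}{n-2}} \, g_\phi$ be the associated smooth metric on $S^n$.

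For $N \geq N_0$, consider the rescaled potentials
\[V_N(x) = \lambda_N^2 \, V_\phi(y_N + \lambda_N x).\]
They are non-negative and invariant, and $\|V_N\|_{n/2} = \|V_\phi\|_{n/2} \leq \alpha$. For $|x| \leq r_N/\lambda_N$, we have $\phi(y_N + \lambda_N x) = \lambda_N^7 \, f(|x|^2)$, so $V_N = \lambda_N^{18} \, P$ by (\ref{potential}). Elsewhere, $V_N \leq \lambda_N^2$. For $(\xi,\varepsilon)$ in a compact set and $N$ large, this implies
\begin{align*}
\bigg | \lambda_N^{-18} \int_{\mathbb{R}^n} V_N \, u_{(\xi,\varepsilon)}^2 - F(\xi,\varepsilon) \bigg |
&\leq C \int_{\{|x| \geq r_N/\lambda_N\}} (\lambda_N^{-16} + |x|^{14}) \, |x|^{4-2n} \\
&\leq C \, \lambda_N^{n-20} \, r_N^{4-n} + C \, \lambda_N^{n-18} \, r_N^{18-n}.
\end{align*}
The right hand side tends to $0$. Thus (\ref{limit}) holds with $t_N = \lambda_N^{18}$, and Proposition \ref{minimizers} provides local minimizers $u_N$ for all large $N$.

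Undoing the rescaling, we see that
\[\hat{u}_N(x) = \lambda_N^{\frac{2-n}{2}} \, u_N \Big ( \frac{x-y_N}{\lambda_N} \Big )\]
is a non-negative local minimizer of $Q_{V_\phi}$ on $\mathcal{E}_T \setminus \{0\}$, with $\|\hat{u}_N\|_p = 1$ and $Q_{V_\phi}(\hat{u}_N) = Q_{V_N}(u_N)$. By Corollary \ref{transfer}, $\hat{u}_N/\psi$ is a smooth positive solution of (\ref{pde}) on $(S^n,g)$, with $c$ equal to its energy
\[E_N = \frac{4(n-1)}{n-2} \, Q_{V_N}(u_N).\]
Proposition \ref{minimizers} gives $E_N < Y(S^n)$ and $E_N \to Y(S^n)$. For large $N$, the functions
\[v_N = \Big ( \frac{E_N}{4n(n-1)} \Big )^{\frac{n-2}{4}} \, \frac{\hat{u}_N}{\psi}\]
therefore solve (\ref{pde}) with $c = 4n(n-1)$, and $E_g(v_N) = E_N$. After renumbering, this proves (ii) and (iii). Since $\psi$ is bounded and $\sup \hat{u}_N \geq b \, \lambda_N^{\frac{2-n}{2}}$, we obtain (iv).

It remains to prove (i). By Kuiper's theorem \cite{Kuiper}, a closed, simply connected, locally conformally flat manifold is conformally diffeomorphic to the round sphere. If $g$ were conformally flat, we would thus have $E_g \geq Y(S^n)$, contrary to (iii). \qed

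\end{document}
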